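# Zero point energy of composite particles: Exact bounds from the vacuum

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the UV behavior of the zero point energy of relativistic fermions and their composites at finite density. Its medium dependent divergences have been argued to cancel in the two-particle irreducible formalism, if the in-medium self-energies approach the vacuum ones fast enough. We dispense with this assumption and with the diagrammatic expansion. In every gauge or scalar background, however rough, we prove that the zero temperature fermion determinant at chemical potential $\mu$ is bounded by the vacuum determinant with its singular values below $\pi\mu/2$ raised to $\pi\mu/2$. The constant is optimal. The exact pressure, with all composites included, is therefore bounded by a vacuum quantity. For massive fermions coupled to bosons with a physical cutoff, we obtain a regulator independent bound at any coupling, with no further hypothesis. For QCD, we reduce the absence of quadratic and logarithmic divergences to a growth condition on vacuum correlators of conserved currents, which we do not prove. An example shows that the finiteness of each vacuum correlator would not be enough.

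## I. INTRODUCTION

Interacting fermions form pairs, mesons and baryons, whose quantum fluctuations contribute to the ground state energy. In a relativistic theory a composite can carry arbitrarily large total momentum. If a medium changes its mass or removes it from the spectrum, its zero point energy changes by terms of order $\Lambda_{\rm UV}^2$ and $\ln\Lambda_{\rm UV}$. Such terms appear when pair fluctuations are added to a mean field, and they obstruct descriptions of dense matter which contain both hadrons and quarks.

Kojo [1] argued that these terms cancel against those of the constituents in the two-particle irreducible (2PI) functional. His argument is based on power counting and requires that

(i) the vacuum $n$-point functions are finite;

(ii) the difference between the in-medium and vacuum fermion self-energies decays at large momenta, as $1/p$ in his canonical case.

The difference of boson self-energies is also assumed finite, and tadpoles are left out. Condition (ii) concerns the unknown in-medium solution, and it fails for a constant mass shift.

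Other results on this problem are also tied to expansions. Truncated 2PI functionals can be renormalized with vacuum counter terms through an analysis of their graphs [2–4]. The perturbative pressure of cold QCD has been computed to four loops [5]. Medium divergences in effective models are removed by renormalization or by renormalization group consistent subtractions [6,7]. On the nonperturbative side, QCD inequalities bound the pressure by that of isospin or phase quenched matter [8–10], or relate it to states at imaginary chemical potential [11]. These compare one medium with another, and leave open whether either has a finite pressure. We know of no earlier bound on the exact pressure by the soft modes of the vacuum.

In this paper we prove such a bound, using a lattice of spacing $a$ as the regulator. We assume nothing about in-medium propagators or about the phase of the matter. The results are:

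1. The pressure is at most the vacuum energy of the fermion modes below $\pi\mu/2$, in the sense of Eq. (12). This holds at any coupling for a class of gauge and Yukawa theories which includes lattice QCD (Theorems 1 and 2).
2. If the bosonic fields have a physical cutoff and the fermion mass term is bounded away from zero, the pressure is bounded uniformly in $a$ (Theorem 3). Neither (i) nor (ii) is needed, and tadpoles are allowed.
3. Without a physical cutoff, (i) and (ii) can be replaced by one growth condition on vacuum correlators (Theorem 4). Condition (i) alone is insufficient.

Several tools are borrowed. The exponential form of the lattice chemical potential is from Ref. [12], and the factorization of the determinant in the fugacity is from Refs. [13,14]. Jensen's formula has been applied to transfer matrices [15] and to eigenvalue bounds for non-selfadjoint operators [16]. Lemma 2 extends a consequence of Weyl's inequality [17]. The mode counting in Sec. V B follows Rumin and Frank [18].

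Section II illustrates the idea in the mean field approximation, and Sec. III defines the theories. In Sec. IV we bound the determinant in a fixed background. In Sec. V we integrate over the backgrounds, which generates the composites. Section VI is a summary.

We write $\int_p=\int d^4p/(2\pi)^4$, $\int_{\bf p}=\int d^3p/(2\pi)^3$, $y_+=\max(y,0)$ and $\ln^+y=(\ln y)_+$. The symbol $\oint$ is the average over $\theta\in[0,2\pi]$, and the norm of a matrix is its operator norm.

## II. THE MEAN FIELD CONTRIBUTION

Consider a Dirac fermion whose constant mass $M$ adjusts to the medium. Let $\Omega(M)$ be the vacuum effective potential, with its minimum at $M_{\rm vac}$. The pressure is

$$
P(\mu)=\max_M\Big\{p_M(\mu)-\big[\Omega(M)-\Omega(M_{\rm vac})\big]\Big\},\qquad
p_M(\mu)=2\int_{\bf p}\Big(|\mu|-\sqrt{{\bf p}^2+M^2}\Big)_+ .
\tag{1}
$$

The divergence $\Lambda_{\rm UV}^2(M^2-M_{\rm vac}^2)$ of the single particle energies is contained in the square bracket. This bracket is nonnegative, so $0\le P\le\max_M p_M$ whatever its size. The cost of changing the fermion bases need not be estimated, because it can only lower the pressure.

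With fluctuations, the fermions move in time dependent fields, and we need a substitute for $p_M$. To find one, let the chemical potential be a complex number $z$. Each factor $(p_0-iz)^2+{\bf p}^2+M^2$ of the determinant has two zeros in $z$, of modulus $\sqrt{p^2+M^2}$. After the $p_0$ integration the logarithm of the determinant depends only on ${\rm Re}\,z$. Jensen's formula on the circle $|z|=r$ then gives

$$
\oint p_M(r\cos\theta)=2\int_p\ln^+\frac{r^2}{p^2+M^2}.
\tag{2}
$$

Since $p_M$ is even and convex, the left side is at least $p_M(2r/\pi)$. So $p_M(\mu)$ is bounded by a sum over the vacuum modes below $r=\pi\mu/2$. For $M=0$ the bound exceeds the exact value by the factor $\frac38(\pi/2)^4\simeq2.3$. We will show that this inequality survives in an arbitrary background.

## III. EQUATIONS OF STATE IN THE FUNCTIONAL INTEGRAL: SOME DEFINITIONS

The lattice has spatial size $L$, temporal size $\beta$ and volume $V=\beta L^3$, with an even number of sites in each direction. Fermions are antiperiodic in time. Each of $N$ flavors has $n_c$ components per site, and hence $d=n_c(L/a)^3$ components per time slice. We take the flavors degenerate only to shorten the formulas.

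Let $\phi$ stand for all bosonic fields, including auxiliary ones. The symbol $\int_\phi$ denotes integration with any nonnegative weight independent of the chemical potentials. This weight contains the bosonic action and its counter terms. We define

$$
Z(\{\mu_f\})=\int_\phi\prod_{f=1}^N\det D(\mu_f),\qquad
P=\overline{\lim}\;\frac1V\ln\frac{|Z(\{\mu_f\})|}{Z(0)} .
\tag{3}
$$

Here $\overline{\lim}$ is the upper limit as $\beta\to\infty$ and then $L\to\infty$, at fixed $a$. The regulator is removed last. We set $\mu=\max_f|\mu_f|>0$, so that baryon and isospin matter are treated together. Equation (3) contains every bound state, resonance and continuum contribution.

We require three structural properties.

**(A)** The Dirac operator is $D(z)=D_s+e^{az}H_++e^{-az}H_-$, where $D_s$ acts within time slices and $H_\pm$ hop by one slice forward or backward. The matrices $\Gamma=a(H_+-H_-)$ and $\Gamma'=a(H_++H_-)$ have norm at most one. With $D=D(0)$,

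$$
D(z)=D+\frac{\sinh az}{a}\,\Gamma+\frac{\cosh az-1}{a}\,\Gamma' .
\tag{4}
$$

The matrix $\Gamma$ is the vertex of the conserved charge, the lattice version of $\gamma_0$.

**(B)** For real $z$, $|\det D(-z)|=|\det D(z)|$.

**(C)** The vacuum has no sign problem: $(\det D)^N\ge0$ and $0<Z(0)<\infty$.

Wilson fermions coupled to gauge and real scalar fields satisfy (A) and (B), the latter by $\gamma_5$-hermiticity. For even $N$ their weight is nonnegative. Our main example is the staggered operator

$$
D=D_0+\Phi(x),\qquad D_0=\sum_\nu\eta_\nu\nabla_\nu,\qquad
\nabla_\nu=\frac{U_\nu-U_\nu^\dagger}{2a},\qquad \Phi+\Phi^\dagger\ge2m>0 .
\tag{5}
$$

Here $U_\nu$ is the unitary covariant shift, $\eta_\nu$ are the staggered signs, and $\Phi(x)$ is an on-site matrix. Property (A) holds with $\Gamma,\Gamma'=(U_0\pm U_0^\dagger)/2$. Since $D_0$ is antihermitian, all singular values of $D$ are at least $m$. With $\epsilon(x)=\pm1$ the site parity, (B) and the positivity in (C) hold in two families:

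- Any gauge field and a real scalar $\Phi=\sigma(x)$. Then $\epsilon D(z)^\dagger\epsilon=D(-z)$ for real $z$. The real number $\det D$ does not vanish as $\sigma$ is deformed to $m$, so it is positive. QCD is the case $\sigma=m$.
- No gauge field and $\Phi=\sigma(x)+i\epsilon(x)\tau_3\pi(x)$. Then $\epsilon D(z)^T\epsilon=D(-z)$, and the two $\tau_3$ blocks of $D$ are complex conjugates.

An upper bound on $P$ is what UV finiteness requires. Indeed, in a charge conjugation symmetric theory with a positive transfer matrix, $Z=\sum_QZ_Q\cosh(\beta\mu Q)$ with $Z_Q\ge0$ along a given direction of the chemical potentials. Then $P$ is nonnegative and convex. The density obeys $0\le n(\mu)\le P(2\mu)/\mu$, and the energy density is $\mu n-P$. Thus a bound on $P$ that is uniform in $a$ bounds the whole equation of state. It also gives locally uniform convergence of $P$ along a subsequence $a\to0$.

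## IV. IN-MEDIUM DETERMINANTS IN A FIXED BACKGROUND

In this section $\phi$ is arbitrary and fixed, and $r=\pi\mu/2$.

### A. From real to complex chemical potentials

**Lemma 1.** *Assume (A) and (B). If $\beta r\ge1$ and $\mu'\in[-\mu,\mu]$, then*

$$
\ln|\det D(\mu')|\le\oint\ln|\det D(re^{i\theta})|+18\,d .
\tag{6}
$$

*Proof.* Conjugating $D(z)$ by $e^{zx_0}$ moves all the $z$-dependence to the hops across the temporal boundary. Then $d$ rows are affine in $\xi=e^{\beta z}$, and $d$ other rows are affine in $\xi^{-1}$. If the determinant vanishes identically, there is nothing to prove. Otherwise

$$
\det D(z)=c\,\xi^{q}\prod_{j=1}^{J}(\xi-e^{\beta z_j}),\qquad J\le2d ,
$$

with $c\neq0$ and an integer $q$. Put $x={\rm Re}\,z$ and $x_j={\rm Re}\,z_j$. Taking the larger modulus out of each factor gives

$$
\ln|\det D(z)|=g(x)+\sum_j\delta_j(z),\qquad
g(x)=\ln|c|+q\beta x+\beta\sum_j\max(x,x_j),
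$$

where $\ln(1-e^{-\beta|x-x_j|})\le\delta_j(z)\le\ln2$.

The function $g$ is convex. The mean of $r\cos\theta$ over the right and left half circles is $\pm2r/\pi=\pm\mu$. Using (B) and then convexity,

$$
\ln|\det D(\mu')|-2d\ln2\le\frac{g(\mu')+g(-\mu')}2\le\frac{g(\mu)+g(-\mu)}2\le\oint g(r\cos\theta).
$$

It remains to bound $\oint\delta_j$ from below. For $t>0$ we have $-\ln(1-e^{-t})\le\ln(1+1/t)\le4t^{-1/4}$. Moreover $\oint|\cos\theta-y|^{-1/4}\le2$ for every real $y$. To see this for $y=\cos\alpha$, write

$$
|\cos\theta-\cos\alpha|=2\Big|\sin\frac{\theta+\alpha}2\,\sin\frac{\theta-\alpha}2\Big| ,
$$

and use the Schwarz inequality with $\oint|\sin(\theta/2)|^{-1/2}\le2$. For $|y|>1$ the average is smaller than at $y=\pm1$. Hence $\oint\delta_j\ge-8(\beta r)^{-1/4}\ge-8$. The total error is at most $2d(8+\ln2)\le18d$. ∎

The error is harmless at zero temperature, since $d/V=n_c/(\beta a^3)\to0$.

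### B. Removing the hard modes

The average in Eq. (6) still involves all modes up to the regulator scale. The next lemma shows that the hard ones contribute only their vacuum value, however strongly they mix with the soft ones.

**Lemma 2.** *Let $A$ be a square matrix with singular values $\alpha_i$. Let $X(z)$ be analytic near the disc $|z|\le r$, with $X(0)=0$ and $\|X(z)\|\le1$ on the disc. Then*

$$
\oint\ln\big|\det\big(A+X(re^{i\theta})\big)\big|\le\sum_i\ln^+\alpha_i .
\tag{7}
$$

*Proof.* We may assume $\|X\|<1$; otherwise multiply $A$ and $X$ by a number which increases to one. Absorbing two unitary matrices into $X$, we take $A={\rm diag}(\alpha_i)$. Let $\Pi$ project on the indices with $\alpha_i<1$, and let $\Pi'=1-\Pi$. We apply a Möbius transformation to the soft rows only, defining

$$
B=\Pi(1+AX)+\Pi'(A+X)=\max(A,1)\,(1+CX).
$$

Here $C$ is diagonal with entries $\min(\alpha_i,1/\alpha_i)\le1$. Thus $B$ is invertible on the disc, and $\ln|\det B|$ is harmonic. Its mean is its value at $z=0$, which is the right side of Eq. (7). It is therefore enough to show that $Y=(A+X)B^{-1}$ has $|\det Y|\le1$.

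Since $\Pi'Y=\Pi'$, the matrix $Y$ preserves the range of $\Pi$, and $\det Y$ is the determinant of its restriction to this range. Take $u$ in this range, and set $v=B^{-1}u$ and $y=Xv$. From $\Pi'(Av+y)=0$ we get $\|\Pi'y\|\ge\|\Pi'v\|$. Since $\|y\|\le\|v\|$, it follows that $\|\Pi y\|\le\|\Pi v\|$.

For a soft index, $u_i=v_i+\alpha_iy_i$ and $(Yu)_i=\alpha_iv_i+y_i$. Hence

$$
\sum_{\alpha_i<1}\frac{|u_i|^2-|(Yu)_i|^2}{1-\alpha_i^2}=\|\Pi v\|^2-\|\Pi y\|^2\ge0 .
$$

The restriction of $Y$ is thus a contraction in a weighted norm, and its determinant has modulus at most one. ∎

### C. The bound on the determinant

Let $s_i$ be the singular values of the vacuum operator $D$. For a mass parameter $\lambda>(\cosh ar-1)/a$, define

$$
R=\max\big(\sqrt{D^\dagger D},\lambda\big),\qquad
\tilde R=\max\big(\sqrt{DD^\dagger},\lambda\big),\qquad
K=\tilde R^{-1/2}\,\Gamma\,R^{-1/2},
$$

where the maximum is taken eigenvalue by eigenvalue. Let $\kappa_i$ be the singular values of $K$. Neither $s_i$ nor $\kappa_i$ involves the chemical potential. We also define

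$$
\delta=\frac{\cosh ar-1}{a\lambda}<1,\qquad
k_\lambda=\frac{\sinh ar}{a(1-\delta)},\qquad
k=\frac{e^{ar}-1}{a}.
$$

Both $k$ and $k_\lambda$ tend to $\pi\mu/2$ as $a\to0$, the latter provided that $a\mu^2/\lambda\to0$.

**Theorem 1.** *Assume (A), (B) and $\beta r\ge1$. For every background and every $\mu'\in[-\mu,\mu]$,*

$$
|\det D(\mu')|\le e^{18d}\prod_i\max(s_i,\lambda)\prod_i\max(1,k_\lambda\kappa_i).
\tag{8}
$$

*In particular,*

$$
|\det D(\mu')|\le e^{18d}\prod_i\max(s_i,k).
\tag{9}
$$

*Proof.* The matrix $D_1=\tilde R^{-1/2}DR^{-1/2}$ has singular values $s_i/\max(s_i,\lambda)\le1$. By Eq. (4),

$$
\det D(z)=\det R\;\det\big(D_1+\Delta(z)\big),\qquad
\Delta(z)=\frac{\sinh az}{a}K+\frac{\cosh az-1}{a}\tilde R^{-1/2}\Gamma'R^{-1/2}.
$$

For $|z|\le r$ and any vector $v$ we have $\|\Delta v\|\le(1-\delta)k_\lambda\|Kv\|+\delta\|v\|$. By convexity of the square,

$$
\|\Delta v\|\le\|Wv\|,\qquad W=\big[(1-\delta)k_\lambda^2K^\dagger K+\delta\big]^{1/2}>0 .
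$$

The eigenvalues of $W$ obey $w_i\le\max(1,k_\lambda\kappa_i)$.

We apply Lemma 2 with $A=D_1W^{-1}$ and $X=\Delta W^{-1}$. Since $\|D_1\|\le1$, the ordered singular values of $A$ are at most those of $W^{-1}$. Therefore

$$
\oint\ln|\det(D_1+\Delta)|\le\sum_i\big(\ln w_i+\ln^+w_i^{-1}\big)=\sum_i\ln^+w_i\le\sum_i\ln^+(k_\lambda\kappa_i).
$$

Together with Lemma 1 this gives Eq. (8). For $\lambda=k$ one finds $k_\lambda=k$ and $\kappa_i\le1/k$, which gives Eq. (9). ∎

The constant $\pi/2$ cannot be lowered under (A) and (B). Take a static fermion, $D=\nabla_0+m$, on one spatial site. Let $\beta\to\infty$ and then $a,m\to0$. In this limit

$$
\frac1\beta\ln\frac{\det D(\mu)}{\det D}\to\mu,\qquad
\frac1\beta\sum_i\ln^+\frac{k'}{s_i}\to2\int\frac{dp_0}{2\pi}\ln^+\frac{k'}{|p_0|}=\frac{2k'}\pi ,
$$

where the factor $2$ counts the two zeros of $\sin ap_0$. So Eq. (9) fails with any threshold $k'<\pi\mu/2$.

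## V. UV CONTRIBUTIONS INDUCED BY FLUCTUATIONS OF BACKGROUNDS

### A. The zero point energy

Define a vacuum theory in which the soft fermion modes are lifted to $\lambda$,

$$
Z_\lambda=\int_\phi\prod_i\max(s_i,\lambda)^N ,
\tag{10}
$$

and let $\langle\cdots\rangle_\lambda$ denote its expectation values. This is the vacuum with Litim's infrared regulator [19] for the fermions. Its bosonic action and its hard fermion modes are unchanged. By (C), $Z_{\lambda=0}=Z(0)$. Let $\nu(\lambda)$ be the mode number, that is, the number of $s_i\le\lambda$.

**Theorem 2.** *Under (A)–(C), for every $a$ and every bosonic weight,*

$$
P\le\overline{\lim}\;\frac1V\ln\bigg[\frac{Z_\lambda}{Z(0)}\Big\langle\prod_i\max(1,k_\lambda\kappa_i)^N\Big\rangle_\lambda\bigg].
\tag{11}
$$

*In particular,*

$$
P\le\overline{\lim}\;\frac1V\ln\frac{Z_k}{Z(0)}
=\overline{\lim}\;N\int_0^k\frac{d\lambda}{\lambda}\,\frac{\langle\nu(\lambda)\rangle_\lambda}{V}.
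\tag{12}
$$

*Proof.* Take the modulus inside the integral (3), apply Theorem 1 to each flavor, and use $d/V\to0$. The last equality follows from $\lambda\,\partial_\lambda\ln Z_\lambda=N\langle\nu(\lambda)\rangle_\lambda$, which holds for almost every $\lambda$. ∎

This is the exact counterpart of the argument after Eq. (1). The vacuum zero point energy of each background, with all its divergences, enters only through a normalized probability distribution. The proof bounds the phase quenched pressure as well.

### B. Models with a physical cutoff

We now bound the mode number for the operator (5). Measure the field strength by

$$
b(x)=\frac1{4a^2}\sum_{\square\ni x}\|1-U_\square\| ,
$$

where the sum runs over the plaquettes with a corner at $x$. We say that the model has a physical cutoff $\Lambda_{\rm ph}$ if every configuration in the support of $\int_\phi$ obeys

$$
a^4\sum_x\big[b(x)^2+\|\Phi(x)\|^4\big]\le\Lambda_{\rm ph}^4V .
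\tag{13}
$$

This can be imposed locally, by bounding the field strength and the scalar amplitude. It does not limit the momenta of the fermions or of their composites. The scalar fields may vary arbitrarily from site to site, and their mean values may change with the density.

**Theorem 3.** *Let $D$ be given by Eq. (5), and assume (B), (C) and Eq. (13). There is a constant $C_0$, depending only on $n_c$, such that for every $a$ and every bosonic weight*

$$
P\le C_0N\Big[k^4+\Lambda_{\rm ph}^4\ln^+\frac km\Big].
\tag{14}
$$

*For fixed $m$ and $\Lambda_{\rm ph}$ the right side has a finite limit as $a\to0$, obtained by setting $k=\pi\mu/2$.*

*Proof.* We first show that, for $\lambda\ge\max(1/L,1/\beta)$,

$$
\nu(\lambda)\le C_0V(\lambda^4+\Lambda_{\rm ph}^4).
\tag{15}
$$

The mixed terms in $D_0^2$ are commutators $[\nabla_\nu,\nabla_\rho]$, up to signs. They connect opposite corners of a plaquette, with matrix elements of norm $\|1-U_\square\|/4a^2$. Therefore

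$$
\|D_0v\|^2\ge\sum_\nu\|\nabla_\nu v\|^2-\sum_xb(x)|v(x)|^2 .
$$

Let $\mathcal V$ be the span of the right singular vectors of $D$ with $s_i\le\lambda$. On $\mathcal V$ we have $\|D_0v\|\le\lambda\|v\|+\|\Phi v\|$. With $H=\lambda^2-\sum_\nu\nabla_\nu^2$, this gives

$$
\langle v,Hv\rangle\le\sum_xh(x)|v(x)|^2,\qquad h=3\lambda^2+b+2\|\Phi\|^2,\qquad v\in\mathcal V .
\tag{16}
$$

Next, $-\nabla_\nu^2=(2-U_\nu^2-U_\nu^{-2})/4a^2$. Thus $e^{-tH}$ is a sum over paths, with positive weights multiplying unitary matrices. Its diagonal is bounded by that of the free periodic kernel:

$$
{\rm tr}\,e^{-tH}(x,x)\le n_c\,e^{-t\lambda^2}\prod_\nu\Big(\frac a{L_\nu}\sum_{p_\nu}e^{-t\sin^2(ap_\nu)/a^2}\Big)\le\frac{c\,a^4}{t^2}.
$$

Here $L_\nu$ is $L$ or $\beta$, and $c$ depends only on $n_c$. In the last step each bracket is at most a constant times $a(t^{-1/2}+L_\nu^{-1})$, and $L_\nu^{-1}\le\lambda$.

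Let $Q_E$ be the spectral projector on $H\le E$. Taking $t=1/E$ gives ${\rm tr}\,Q_E(x,x)\le ec\,a^4E^2$. An integration by parts then gives

$$
{\rm tr}\,(H^{-1}Q_E)(x,x)\le c_1E,\qquad c_1=2ec\,a^4 .
$$

Choose a basis of $\mathcal V$ with $\langle v_i,Hv_j\rangle=\delta_{ij}$, and put $\rho(x)=\sum_j|v_j(x)|^2$. Bessel's inequality yields $\sum_j|(Q_Ev_j)(x)|^2\le c_1E$. By the triangle inequality,

$$
\nu(\lambda)=\int_0^\infty\!dE\sum_j\|(1-Q_E)v_j\|^2
\ge\sum_x\int_0^\infty\!dE\,\big(\sqrt{\rho(x)}-\sqrt{c_1E}\big)_+^2=\frac1{6c_1}\sum_x\rho(x)^2 .
$$

On the other hand, Eq. (16) gives $\nu(\lambda)\le\sum_xh\rho$. The Schwarz inequality now implies $\nu(\lambda)\le6c_1\sum_xh^2$, and Eq. (15) follows from Eq. (13).

Finally, $\nu(\lambda)=0$ for $\lambda<m$. Inserting Eq. (15) into Eq. (12) proves Eq. (14). ∎

No relation between the counter terms and the regulator was used. The theorem covers constant mass shifts, pairing, inhomogeneous condensates and first order transitions, since the proof never identifies the ground state.

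For a model with a positive transfer matrix there is a further consequence. The energy density obeys $\varepsilon(n)\ge\mu n-P(\mu)$. Choosing $\mu\propto n^{1/3}$ shows that, as $a\to0$, $\varepsilon(n)$ is at least a constant times $n^{4/3}$ at large density. The Fermi pressure of the constituents survives even if all the composites are bosons.

### C. Gauge theories without a physical cutoff

For QCD the fields are too rough for Eq. (13), but Theorem 2 still holds. We take $\Phi=m$ in Eq. (5).

The cancellation of the vacuum counter terms can be displayed explicitly for $N\ge3$. Let $\omega_f$ be the $N$ roots of $\omega^N=-1$, and define complex masses by $M_f^2=m^2-\omega_fk^2$. The eigenvalues of $D_0$ come in pairs $\pm iy$, with $s^2=y^2+m^2$. Hence

$$
\prod_f\det(D_0+M_f)=\prod_{\rm pairs}\big(s^{2N}+k^{2N}\big)\ge\prod_i\max(s_i,k)^N .
$$

Let $\mathcal E$ be the vacuum energy density of the same lattice theory as a function of the quark masses. Equation (12) implies

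$$
P\le\overline{\lim}\;\big[\mathcal E(m,\dots,m)-\mathcal E(M_1,\dots,M_N)\big].
\tag{17}
$$

Both $\sum_fM_f^2$ and $\sum_fM_f^4$ are independent of $k$. So the additive counter terms $a^{-4}$, $a^{-2}\sum M_f^2$, $\sum M_f^4$ and $(\sum M_f^2)^2$ all drop out of Eq. (17).

Equations (12) and (17) can still leave logarithms, because $k$ enters as a bare mass. The mode number is renormalized by rescaling its argument [20], and in QCD the scale factor grows as a power of $\ln(1/a)$. To avoid this loss we use Eq. (11) with $\lambda=m$. Then $Z_\lambda=Z(0)$, and the average is that of the unmodified vacuum.

Fix an even integer $\ell\ge\max(6,N)$, and define

$$
G_j=\Big\langle\sum_{i_1,\dots,i_j\ {\rm distinct}}\kappa_{i_1}^\ell\cdots\kappa_{i_j}^\ell\Big\rangle_{\rm vac},\qquad G_0=1 .
\tag{18}
$$

These are correlators of $\ell j$ conserved currents. Indeed, by Newton's identities the sum is a polynomial in the traces ${\rm Tr}\,K^{q}={\rm Tr}(R^{-1}\Gamma)^{q}$, with $q$ a multiple of $\ell$, and

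$$
R^{-1}=\frac1\pi\int_m^\infty\frac{dM}{\sqrt{M^2-m^2}}\Big[(D_0+M)^{-1}-(D_0-M)^{-1}\Big].
\tag{19}
$$

Each trace is thus a superposition of valence quark loops with current insertions. We impose on them a bound of the type used by Ruelle for correlation functions [21].

**Theorem 4.** *Assume (A)–(C) and $s_i\ge m>0$, where $m$ may depend on $a$ and $a/m\to0$. Suppose that there are constants $A_0$ and $B_0$, independent of $a$, such that for all large $L$ and $\beta$*

$$
G_j\le e^{B_0V}(A_0V)^j\qquad\text{for all }j .
\tag{20}
$$

*Then, for every $\mu$,*

$$
\limsup_{a\to0}P\le B_0+A_0\Big(\frac{\pi\mu}2\Big)^\ell .
\tag{21}
$$

*The pressure has neither a power nor a logarithmic divergence.*

*Proof.* Since $\ell\ge N$, we have $\max(1,y)^N\le1+y^\ell$ for $y\ge0$. Hence

$$
\Big\langle\prod_i\max(1,k_m\kappa_i)^N\Big\rangle_{\rm vac}\le\sum_j\frac{k_m^{\ell j}}{j!}\,G_j\le\exp\big[V(B_0+A_0k_m^\ell)\big].
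$$

Insert this into Eq. (11), and use $k_m\to\pi\mu/2$. ∎

Condition (20) holds for free fermions and for all the models of Theorem 3. There Hölder's inequality and Eq. (15) give

$$
\sum_i\kappa_i^\ell\le\sum_is_i^{-\ell}=\ell\int_m^\infty\frac{\nu(\lambda)\,d\lambda}{\lambda^{\ell+1}}\le3C_0V\,\frac{m^4+\Lambda_{\rm ph}^4}{m^\ell}
$$

in every configuration, so one may take $B_0=0$.

For QCD we have not proved Eq. (20). The following power counting, which is not used in any proof, indicates why it is the appropriate form of condition (i).

- The current $\Gamma$ is conserved and needs no renormalization factor.
- The measure in Eq. (19) is invariant under a common rescaling of $M$ and $m$, so the mass renormalization drops out.
- A loop with $q\ge6$ currents has degree of divergence $4-q<0$. A subgraph with two quark legs and $q'\ge2$ currents has degree $1-q'<0$.

Each $G_j$ should therefore be finite with the usual vacuum counter terms. What Eq. (20) adds is control of the growth with $j$.

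### D. The need for a growth condition

Finiteness of each vacuum correlator does not imply a finite pressure, even under (A)–(C). To see this, take Eq. (5) with $\Phi=m$, one component per site, and $\eta_\nu=(-1)^{x_0+\dots+x_{\nu-1}}$, with coordinates in lattice units.

Let the bosonic weight be supported on two configurations. In the first, all links equal one. In the second, the links in directions $2$ and $3$ equal $(-1)^{x_1}$ and $(-1)^{x_1+x_2}$, and the others equal one. Choose the weights so that the two vacuum probabilities have the ratio $1:e^{-B_1V}$, with fixed $B_1>0$.

All propagators are bounded by $1/m$. As $V\to\infty$, every vacuum $n$-point function therefore tends to that of the free theory.

In the second configuration, $D=\nabla_0+(-1)^{x_0}\sum_{j=1}^3\nabla_j+m$ with free differences $\nabla_\nu$. Its determinant is

$$
\det D(\mu)\propto\prod_{\bf p}(\cosh\beta E_{\bf p}+\cosh\beta\mu),\qquad
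\sinh^2aE_{\bf p}=a^2m^2+\Big(\sum_j\sin ap_j\Big)^2 .
$$

Both configurations contribute positively to $Z$. With all $\mu_f=\mu$, we obtain

$$
P\ge N\int_{\bf p}(\mu-E_{\bf p})_+-B_1 .
$$

For $\mu>m$, the states with $E_{\bf p}<(\mu+m)/2$ fill a layer of fixed thickness around the surface $\sum_j\sin ap_j=0$. The area of this surface is proportional to $a^{-2}$, so $P$ diverges quadratically.

The weight in this example is nonlocal, and its role is only logical. A competing state can be invisible at each fixed order in the vacuum and still dominate in the medium. Condition (ii) of Ref. [1] excludes such a state by an assumption on the medium. Equation (20) excludes it by an assumption on the vacuum.

## VI. SUMMARY

We have bounded the exact in-medium zero point energy by vacuum quantities. Convexity replaces a real chemical potential by an average over a circle, on which the hard fermion modes contribute only their vacuum value. Both steps hold in each background separately. The bound therefore includes composites of any number of fermions and needs no information on the in-medium self-energies.

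For massive fermions coupled to bosons with a physical cutoff, this gives an unconditional, regulator independent bound at any coupling. For lattice QCD, the inequalities (11), (12) and (17) are unconditional, while finiteness in the continuum limit rests on the vacuum condition (20). Within these classes, a divergence of the pressure found in a pair fluctuation calculation must come from the approximation.

The results concern the exact theory at zero temperature. They do not establish the finiteness of a given truncation of the 2PI functional, nor the uniqueness of the continuum limit. Backgrounds which carry a net topological fermion number can violate (B) and are not covered. The main open problem is to prove Eq. (20) for QCD, which is a question about an ensemble with no sign problem.

## References

[1] T. Kojo, *Zero point energy of composite particles: The medium effects*, arXiv:1811.07363.

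[2] H. van Hees and J. Knoll, Phys. Rev. D **65**, 025010 (2002); J.-P. Blaizot, E. Iancu and U. Reinosa, Nucl. Phys. A **736**, 149 (2004).

[3] J. Berges, Sz. Borsányi, U. Reinosa and J. Serreau, arXiv:hep-ph/0503240.

[4] U. Reinosa, arXiv:hep-ph/0510119; U. Reinosa and J. Serreau, Annals Phys. **325**, 969 (2010).

[5] *The full four-loop contribution to the pressure of cold and dense QCD*, arXiv:2612.27160.

[6] J. O. Andersen and M. P. Nødtvedt, arXiv:2602.18256.

[7] U. Mire and B.-J. Schaefer, arXiv:2605.13934; H. Gholami, M. Hofmann and M. Buballa, arXiv:2608.27677.

[8] T. D. Cohen, Phys. Rev. Lett. **91**, 032002 (2003).

[9] G. D. Moore and T. Gorda, JHEP **12**, 133 (2023).

[10] Y. Fujimoto and S. Reddy, Phys. Rev. D **109**, 014020 (2024).

[11] T. D. Cohen, arXiv:2510.07124.

[12] P. Hasenfratz and F. Karsch, Phys. Lett. B **125**, 308 (1983).

[13] P. E. Gibbs, Phys. Lett. B **172**, 53 (1986).

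[14] T. D. Cohen, Phys. Rev. Lett. **91**, 222001 (2003); arXiv:2601.21053.

[15] L. G. Molinari, J. Phys. A **42**, 265204 (2009).

[16] M. Demuth, M. Hansmann and G. Katriel, arXiv:0802.2468.

[17] H. Weyl, Proc. Natl. Acad. Sci. USA **35**, 408 (1949).

[18] M. Rumin, Duke Math. J. **160**, 567 (2011); R. L. Frank, J. Spectr. Theory **4**, 1 (2014).

[19] D. F. Litim, Phys. Rev. D **64**, 105007 (2001).

[20] L. Giusti and M. Lüscher, arXiv:0812.3638.

[21] D. Ruelle, Commun. Math. Phys. **18**, 127 (1970).
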